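\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\vv}[1]{\mathsf{#1}}
\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\app}{\approx}
\newcommand{\FQ}{\alg F_{\vv Q}}
\newcommand{\ISPu}{\mathbf{ISP}_u}
\newcommand{\QQ}{\mathbf Q}

\begin{document}
\title[Passive structural completeness: a direct proof]{Passive structural completeness in algebra and logic:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the characterization of passive structural completeness, due to Aglian\`o and Ugolini, for quasivarieties, for substructural logics with weakening, and for varieties of $\mathsf{MTL}$-algebras. In the last case Boolean retraction terms and the theory of perfect algebras are replaced by one filter and one system of three equations. As a complement, we show that passive structural completeness of a logic with weakening is decided by a single classical contradiction in one variable.
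\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of a theorem that links a property of logics to the solvability of equations. A rule is \emph{passive} if no substitution turns all its premises into theorems, and a logic is \emph{passively structurally complete} if it derives all its passive rules. Cintula and Metcalfe \cite{CiM} established this property for several fuzzy logics, and Aglian\`o and Ugolini \cite{AU} then characterized it at three levels of generality. A quasivariety has it exactly when its nontrivial finitely presented algebras are unifiable. A substructural logic with weakening has it exactly when all classical contradictions are explosive in it. A variety of $\mathsf{MTL}$-algebras has it exactly when it satisfies the equation
\begin{equation}\label{DL}
(x+x)^2\app x^2+x^2,\qquad\text{where } x+y=\neg(\neg x\cdot\neg y),\tag{DL}
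\end{equation}
of Di Nola and Lettieri \cite{DL}. We take these three statements together as the main theorem of \cite{AU}. They are Theorem \ref{thm:psc}, Corollary \ref{cor:logic} and Theorem \ref{thm:mtl} below.

The difficulty lies in the third statement, whose proof in \cite{AU} imports two structure theorems. One is the result of Cignoli and Torrens \cite{CT} that the variety of $\mathsf{MTL}$-algebras defined by \eqref{DL} has a Boolean retraction term. The other says that this variety is generated by its perfect chains. Our proof uses neither. If a nontrivial chain satisfies \eqref{DL}, then the solutions of $x+x\app 1$ form a filter with a two-element quotient. Conversely, we obtain \eqref{DL} by transferring three equations from a chain to the two-element Boolean algebra $\alg 2$.

Several ingredients come from earlier work. We express passive structural completeness as a transfer principle for solutions of equations. This is a form of its description by existential positive sentences, which goes back to Wro\'nski \cite{Wr} and is developed by Moraschini, Raftery and Wannenburg \cite{MRW}. The connection between \eqref{DL} and two-element quotients of chains, and the device of comparing each element with its negation, belong to the theory of perfect and bipartite $\mathsf{MTL}$-algebras of Noguera, Esteva and Gispert \cite{NEG}. Hanikov\'a and Savick\'y \cite{HS} proved that an $\mathsf{FL}_{ew}$-algebra satisfies only the classically satisfiable terms exactly when it maps onto $\alg 2$, and that for chains a single term decides this. None of these results is assumed here. Apart from basic universal algebra, we use only the textbook facts on residuated lattices stated in Subsection \ref{sub:FL}.

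Section \ref{sec:prelim} fixes the terminology. Section \ref{sec:univ} treats the companion results of \cite{AU} on universal completeness, by condensed versions of the original arguments; nothing later depends on it. The main theorem is proved in Section \ref{sec:struct} and in Subsections \ref{sub:FL} and \ref{sub:MTL}. Subsection \ref{sub:one} adds the reduction to a single contradiction, which is not needed for that proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Universal algebra and unification}
We follow \cite{BS} for universal algebra. The letters $\Sigma,\Delta$ denote finite sets of equations. A \emph{solution} of $\Sigma$ in an algebra is an assignment satisfying all its members; homomorphisms send solutions to solutions. A \emph{clause} $\Sigma\Rightarrow\Delta$ is valid in an algebra if every solution of $\Sigma$ satisfies some member of $\Delta$. It is a \emph{quasiequation} if $|\Delta|=1$. The classes $\ISPu(\alg A)$ and $\QQ(\alg A)$ consist of the models of, respectively, the clauses and the quasiequations valid in $\alg A$.

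Fix a quasivariety $\vv Q$. If $X$ is a finite set containing the variables of $\Sigma$, let $\alg A_\Sigma$ be the algebra presented in $\vv Q$ by the generators $X$ and the relations $\Sigma$. These are the \emph{finitely presented} algebras. Homomorphisms from $\alg A_\Sigma$ to $\alg B\in\vv Q$ correspond to the assignments $X\to B$ that solve $\Sigma$.

Let $\FQ(\omega)$ be the countably generated free algebra of $\vv Q$. Let $\FQ$ be the free algebra on no generators if the language has constants, and on one generator otherwise. A \emph{unifier} of $\Sigma$ is a solution in $\FQ(\omega)$. An algebra is \emph{unifiable} if it has a homomorphism into a projective algebra of $\vv Q$, that is, into a retract of a free algebra \cite{Gh}. Since $\FQ$ has homomorphisms to and from every free algebra, an algebra is unifiable exactly when it has a homomorphism into $\FQ$, and
\begin{equation}\label{eq:unif}
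\Sigma\text{ has a unifier}\iff\Sigma\text{ has a solution in }\FQ\iff\alg A_\Sigma\text{ is unifiable}.
\end{equation}

\subsection{Structural and universal completeness}
A clause $\Sigma\Rightarrow\Delta$ is \emph{admissible} in $\vv Q$ if it is valid in $\FQ(\omega)$. It is \emph{active} if $\Sigma$ has a unifier, \emph{passive} otherwise, and \emph{negative} if $\Delta=\emptyset$. Passive clauses are vacuously admissible.

\begin{definition}
$\vv Q$ is \emph{actively} (\emph{passively}, \emph{negatively}) \emph{universally complete} if all its active (passive, negative) admissible clauses are valid in $\vv Q$. It is \emph{passively structurally complete} if all its passive quasiequations are valid in $\vv Q$.
\end{definition}

We call $\Sigma$ \emph{trivializing} in a class $\vv K$ if $\Sigma\Rightarrow x\app y$ is valid in $\vv K$, for distinct variables $x,y$ not occurring in $\Sigma$. This means that $\Sigma$ has no solution in a nontrivial member of $\vv K$. Equivalently, every quasiequation with premises $\Sigma$ is valid in $\vv K$.

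\section{Universal completeness}\label{sec:univ}

The first result is the analogue for clauses of a theorem of Dzik and Stronkowski \cite{DS}.

\begin{theorem}[\cite{AU}]
Let $\vv Q$ be a quasivariety and $\vv U=\ISPu(\FQ(\omega))$. The following are equivalent:
\begin{enumerate}
\item $\vv Q$ is actively universally complete;
\item $\vv U$ contains all unifiable members of $\vv Q$;
\item $\vv U$ contains $\alg A\times\FQ$ for all $\alg A\in\vv Q$;
\item $\vv U$ contains all finitely presented unifiable members of $\vv Q$;
\item the finitely presented unifiable members of $\vv Q$ satisfy all admissible clauses.
\end{enumerate}
\end{theorem}
\begin{proof}
The class $\vv U$ consists of the models of the admissible clauses, so (4) and (5) are equivalent. Assume (1). If the premises of an admissible clause have a solution in a unifiable algebra, then they have one in $\FQ$, so the clause is active and hence valid. This gives (2). The second projection shows that (2) implies (3). A homomorphism $h\colon\alg A\to\FQ$ gives the embedding $a\mapsto(a,h(a))$, so (3) implies (4).

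Finally, assume (5). Let $\Sigma\Rightarrow\Delta$ be active and admissible, with variables in $X$. By \eqref{eq:unif} it holds in $\alg A_\Sigma$, so the generators satisfy some $\delta\in\Delta$. Then every solution of $\Sigma$ in a member of $\vv Q$ satisfies $\delta$, and (1) follows.
\end{proof}

\begin{theorem}[\cite{AU}]
For a quasivariety, passive universal completeness, negative universal completeness, and unifiability of all finitely presented algebras are equivalent.
\end{theorem}
\begin{proof}
If some $\Sigma$ has no unifier, then $\Sigma\Rightarrow\emptyset$ is passive, negative and admissible, and it fails in the trivial algebra. If every $\Sigma$ has a unifier, then no clause is passive and no negative clause is admissible. Now apply \eqref{eq:unif}.
\end{proof}

\section{Structural completeness}\label{sec:struct}

Conditions (1)--(4) below are those of \cite{AU}, and (5) is the transfer principle.

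\begin{theorem}\label{thm:psc}
The following are equivalent for a quasivariety $\vv Q$:
\begin{enumerate}
\item $\vv Q$ is passively structurally complete;
\item whenever $\Sigma\Rightarrow\emptyset$ is valid in $\FQ$, the set $\Sigma$ is trivializing in $\vv Q$;
\item $\FQ$ is trivial, or every $\Sigma$ trivializing in $\QQ(\FQ)$ is trivializing in $\vv Q$;
\item all nontrivial finitely presented members of $\vv Q$ are unifiable;
\item every $\Sigma$ with a solution in a nontrivial member of $\vv Q$ has a solution in $\FQ$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:unif}, each of (1), (2) and (5) says that a set $\Sigma$ without solutions in $\FQ$ is trivializing in $\vv Q$. So does (3): a trivial $\FQ$ solves every $\Sigma$, and for nontrivial $\FQ$ the sets trivializing in $\QQ(\FQ)$ are those without solutions in $\FQ$.

Since $\Sigma$ has a solution in $\alg A_\Sigma$, (5) implies (4) by \eqref{eq:unif}. Conversely, suppose that $\Sigma$ has a solution in a nontrivial $\alg B\in\vv Q$. Include two extra variables in $X$ and send them to distinct elements of $B$. Then $\alg A_\Sigma$ has a nontrivial image in $\alg B$, so it is nontrivial. Now (4) and \eqref{eq:unif} give a solution in $\FQ$.
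\end{proof}

\section{Applications to algebra and logic}

\subsection{Substructural logics with weakening}\label{sub:FL}
An \emph{$\mathsf{FL}_w$-algebra} is a lattice with bottom $0$ and top $1$, equipped with a monoid product with unit $1$ and with two divisions such that
\[
ab\le c\iff b\le a\backslash c\iff a\le c/b.
\]
The product is monotone, distributes over joins, and satisfies $ab\le a\wedge b$. Put $\neg a=a\backslash 0$. Then $ab=0$ iff $b\le\neg a$, and $\neg a=1$ iff $a=0$. The commutative $\mathsf{FL}_w$-algebras are the \emph{$\mathsf{FL}_{ew}$-algebras}, and the \emph{$\mathsf{MTL}$-algebras} are the members of the variety generated by the $\mathsf{FL}_{ew}$-chains. We use three standard facts \cite{EG,GJKO}.
\begin{itemize}
\item Each axiomatic extension $\cc L$ of the logic $\cc{FL}_w$ has a variety of $\mathsf{FL}_w$-algebras such that, for finite $\Gamma$, we have $\Gamma\vdash_{\cc L}\varphi$ iff $\{\gamma\app1:\gamma\in\Gamma\}\Rightarrow\varphi\app1$ is valid in that variety.
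\item In an $\mathsf{FL}_{ew}$-algebra every \emph{filter}, that is, every upset containing $1$ and closed under products, is the class of $1$ of a congruence.
\item Every $\mathsf{MTL}$-algebra is a subdirect product of chains.
\end{itemize}

In a nontrivial $\mathsf{FL}_w$-algebra, $\{0,1\}$ is a subalgebra isomorphic to $\alg 2$. Hence $\FQ=\alg 2$ for every nontrivial quasivariety $\vv Q$ of $\mathsf{FL}_w$-algebras. By Theorem \ref{thm:psc}, $\vv Q$ is passively structurally complete if and only if
\begin{equation}\label{T}
\text{every $\Sigma$ with a solution in a nontrivial member of $\vv Q$ has a solution in $\alg 2$.}\tag{T}
\end{equation}
For the trivial quasivariety both conditions hold vacuously.

\begin{corollary}\label{cor:alg}
The following are equivalent for a quasivariety $\vv Q$ of $\mathsf{FL}_w$-algebras:
\begin{enumerate}
\item $\vv Q$ is passively structurally complete;
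\item all equations trivializing in Boolean algebras are trivializing in $\vv Q$;
\item all nontrivial finitely presented members of $\vv Q$ are unifiable;
\item all nontrivial members of $\vv Q$ are unifiable, that is, map onto $\alg 2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Each $\Sigma$ is equivalent to the single equation $\bigwedge_{p\app q\in\Sigma}(p\backslash q\wedge q\backslash p)\app1$, and $\QQ(\alg 2)$ is the class of Boolean algebras. So (1)--(3) are equivalent by Theorem \ref{thm:psc}, and (4) clearly implies (3). Assume \eqref{T}, and read the operation tables of a nontrivial $\alg A\in\vv Q$ as equations in variables $x_a$, $a\in A$. Any finitely many of them have a solution in $\alg A$, hence in $\alg 2$. By compactness of $\{0,1\}^A$ they all have a common solution, which is a homomorphism $\alg A\to\alg 2$.
\end{proof}

A \emph{classical contradiction} is a formula that never takes the value $1$ in $\alg 2$. A formula, or a finite set of formulas, is \emph{explosive} in $\cc L$ if every formula is derivable from it.

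\begin{corollary}\label{cor:logic}
The following are equivalent for an axiomatic extension $\cc L$ of $\cc{FL}_w$:
\begin{enumerate}
\item $\cc L$ is passively structurally complete;
\item all classical contradictions are explosive in $\cc L$;
\item the premises of each passive rule are explosive in $\cc L$.
\end{enumerate}
\end{corollary}
\begin{proof}
Whether a rule is passive does not depend on its conclusion, so (1) and (3) are equivalent. All three conditions hold if $\cc L$ is inconsistent. Otherwise, by \eqref{eq:unif}, a rule with premises $\Gamma$ is passive exactly when $\bigwedge\Gamma$ is a classical contradiction. As $\Gamma$ and $\bigwedge\Gamma$ are interderivable, (2) and (3) are equivalent.
\end{proof}

\subsection{$\mathsf{MTL}$-algebras}\label{sub:MTL}
Note that $a+a=1$ iff $(\neg a)^2=0$. In a chain, if $bc=0$ then the smaller of $b,c$ has square $0$. Applying this to $a\cdot\neg a=0$ and to $\neg a\cdot\neg\neg a=0$, we see that every element $a$ of a chain satisfies
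\begin{align}
a+a=1\quad&\text{or}\quad a^2=0,\label{eq:one}\\
a+a=1\quad&\text{or}\quad \neg a+\neg a=1.\label{eq:two}
\end{align}

\begin{theorem}\label{thm:mtl}
Let $\vv Q$ be a variety of $\mathsf{MTL}$-algebras or, more generally, a quasivariety generated by $\mathsf{FL}_{ew}$-chains. The following are equivalent:
\begin{enumerate}
\item $\vv Q$ is passively structurally complete;
\item $\vv Q$ satisfies \eqref{DL}.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). It suffices to verify \eqref{DL} at an element $a$ of a nontrivial chain in $\vv Q$. For each of the three terms
\[
t=x,\qquad t=x^2,\qquad t=x+x,
\]
use \eqref{eq:one} to choose one of the equations $t^2\app0$ and $t+t\app1$ that holds at $x=a$. By \eqref{T}, the three chosen equations have a common solution in $\alg 2$. There, an equation of the first kind says $x=0$ and one of the second kind says $x=1$, so all three are of the same kind. If it is the first, then $a^2=0$ and $(a+a)^2=0$, and both sides of \eqref{DL} equal $0$. If it is the second, then $a+a=1$ and $a^2+a^2=1$, and both sides equal $1$.

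Assume (2). A nontrivial member of $\vv Q$ maps onto a nontrivial chain $\alg A$, which still satisfies \eqref{DL}. The set
\[
P=\{a\in A: a+a=1\}
\]
is an upset containing $1$ but not $0$. By \eqref{DL} it is closed under squares. It is therefore a filter, because $ab\ge\min(a,b)^2$. By \eqref{eq:two} it contains $a$ or $\neg a$ for each $a$, so $\alg A/P\cong\alg 2$. Thus every nontrivial member of $\vv Q$ maps onto $\alg 2$, and \eqref{T} holds.
\end{proof}

The second half of the proof applies to every quasivariety of $\mathsf{MTL}$-algebras satisfying \eqref{DL}. So \eqref{DL} defines the largest passively structurally complete variety of $\mathsf{MTL}$-algebras, and all subquasivarieties of that variety share the property. This completes the proof of the main theorem.

\subsection{A single contradiction}\label{sub:one}
We now sharpen Corollary \ref{cor:logic}. In an $\mathsf{FL}_w$-algebra put $a^*=(a\backslash0)\wedge(0/a)$. This is the largest $b$ with $ab=ba=0$, and it equals $\neg a$ in the commutative case. A one-term test for chains is given in \cite{HS}, and rules with premise $\neg((p\vee\neg p)^n)$ occur in Je\v r\'abek's work on \L ukasiewicz logic \cite{Je}. The following statement needs neither linearity nor commutativity. The use of a maximal multiplicative set in its proof is modelled on the construction of minimal prime ideals in rings.

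\begin{theorem}\label{thm:one}
An $\mathsf{FL}_w$-algebra $\alg A$ maps onto $\alg 2$ if and only if $(a\vee a^*)^3\ne0$ for all $a\in A$.
\end{theorem}
\begin{proof}
The condition is necessary, since $x\vee x^*\app1$ holds in $\alg 2$. Assume it, and let $N=\{a:a^2=0\}$. For $a\in N$ we have $a\le a^*$, so $(a^*)^3\neq0$. For $a,b\in N$, distributivity shows that $c=a\vee(b\wedge a^*)$ lies in $N$. Moreover $c^*\le a^*$, and $c^*$ annihilates $b\wedge a^*$ on both sides.

First, no $a^*$ with $a\in N$ is nilpotent. Otherwise choose $a\in N$ and $k$ with $(a^*)^k=0$ and $k$ least possible. Then $k\ge4$, so $b=(a^*)^{k-2}$ lies in $N$ and below $a^*$. The corresponding $c$ satisfies $(c^*)^{k-1}\le bc^*=0$, contrary to the choice of $k$.

Next, for any $a,b\in N$ we have $b(c^*)^2\le(b\wedge a^*)c^*=0$, and symmetrically $(c^*)^2b=0$. Hence $(c^*)^2\le a^*\wedge b^*$. By induction, every product of elements of $N^*=\{a^*:a\in N\}$ lies above a power of a single element of $N^*$, and so is nonzero. By Zorn's Lemma there is a maximal submonoid $F$ containing $N^*$ and omitting $0$. Maximality makes $F$ an upset.

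We claim that $u\notin F$ iff $u^*\in F$. The two elements cannot both lie in $F$, as $uu^*=0$. Suppose $u\notin F$. By maximality some product of copies of $u$ and members of $F$ vanishes. Taking for $f$ the product of those members, we get $(uf)^{2^n}=0$ for some $n$. Now whenever $w^2g=0$ with $g\in F$, we have $wg\in N$, so $wg'=0$ for $g'=g(wg)^*\in F$. Applying this $n$ times, starting with $g=1$, shows that a member of $F$ annihilates $u$ on the right. By symmetry one annihilates $u$ on the left. Their product lies below $u^*$, which proves the claim.

The characteristic function of $F$ preserves constants, products and meets. By the claim it preserves joins, since $(u\vee v)^*=u^*\wedge v^*$. It preserves $\backslash$ because $u^*\vee v\le u\backslash v$ and $u(u\backslash v)\le v$, and it preserves $/$ by symmetry.
\end{proof}

\begin{corollary}
An axiomatic extension of $\cc{FL}_w$ is passively structurally complete if and only if the formula $\neg((p\vee p^*)^3)$ is explosive in it.
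\end{corollary}
\begin{proof}
The formula is a classical contradiction, so the condition is necessary by Corollary \ref{cor:logic}. If it is explosive, then $(x\vee x^*)^3\app0$ has no solution in a nontrivial algebra of the corresponding variety. By Theorem \ref{thm:one} all these algebras map onto $\alg 2$. Hence no classical contradiction takes the value $1$ in any of them, and Corollary \ref{cor:logic} applies.
\end{proof}

The exponent $3$ cannot be lowered. In the \L ukasiewicz chain $\{0,\frac13,\frac23,1\}$ we have $(a\vee\neg a)^2\ge\frac13$ for all $a$, whereas $(\frac13\vee\neg\frac13)^3=0$.

\section{Conclusions}

The general characterization and its form for logics with weakening are both restatements of the transfer principle. For $\mathsf{MTL}$-algebras, the only further input is \eqref{eq:one} and \eqref{eq:two}. The first turns transfer into the Di Nola--Lettieri equation, and the second turns that equation into a homomorphism onto $\alg 2$. Boolean retraction terms, radicals and orders of elements play no part in either direction.

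\end{document}
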